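\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Pot}{\mathcal P}
\allowdisplaybreaks

\begin{document}

\title{Weighted inequalities involving two Hardy operators on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a countable family of sets, any two of which are nested or disjoint. For all $0<p,q<\infty$ and $0<r,s\le\infty$ we characterize the measures $\sigma,\omega$ and the coefficients $\lambda_Q$ for which
\[
\bigg\|\Big(\sum_{Q\in\T}(\lambda_Qa_Q)^r\chi_Q\Big)^{\frac1r}\bigg\|_{L^q(\omega)}
\le C\bigg\|\Big(\sum_{Q\in\T}a_Q^s\chi_Q\Big)^{\frac1s}\bigg\|_{L^p(\sigma)}
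\]
holds for all $a_Q\ge0$. For a chain, this is the discrete form of the embedding between weighted Ces\`aro spaces. For dyadic cubes, we obtain explicit integral criteria for the two-weight $L^p\to L^q$ boundedness of positive dyadic operators and Riesz potentials when $0<q<1<p$, and of maximal operators when $0<q<p$, $p>1$. This solves a problem of H\"anninen and Verbitsky for every $p>1$. We also answer their question on generalized Wolff potentials in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ and $\omega$ be measures on a measurable space $X$. By a \emph{tree} we mean a non-empty countable family $\T$ of measurable sets, any two of which are nested or disjoint, such that $0<\sigma(Q),\omega(Q)<\infty$ for all $Q\in\T$. A \emph{sequence} is a family $a=\{a_Q\}_{Q\in\T}$ of non-negative numbers. For $0<p<\infty$ and $0<s\le\infty$, we define the \emph{Hardy operator} and the \emph{weighted Ces\`aro quasi-norm} on $\T$ by
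\[
H_sa=\Big(\sum_{Q\in\T}a_Q^s\chi_Q\Big)^{\frac1s},\qquad \|a\|_{p,s,\sigma}=\|H_sa\|_{L^p(\sigma)},
\]
where $H_\infty a=\sup_Qa_Q\chi_Q$. If $\T$ consists of the sets $\{k,k+1,\dots\}$, then $H_1a(n)=\sum_{k\le n}a_k$. If $\T$ consists of the sets of descendants of the vertices of a rooted tree, then $H_1$ sums along the path from the root. If $\T$ consists of dyadic cubes, we get the discrete Littlewood--Paley spaces of \cite{FJ,V96}.

The purpose of this paper is to determine, for given numbers $\lambda_Q>0$, the best constant $C\in(0,\infty]$ such that
\begin{equation}\label{main}
\|\lambda a\|_{q,r,\omega}\le C\|a\|_{p,s,\sigma}
\end{equation}
for all sequences $a$, up to factors that depend only on the exponents.

When $\T$ is a chain, \eqref{main} is the discrete version of the embedding between two weighted Ces\`aro function spaces. That embedding was studied by duality in \cite{Un}, and Gogatishvili and \"Unver \cite{GU} characterized it for all finite exponents. See \cite{GPU} for the related Copson spaces and \cite{GSU} for applications to local Morrey-type spaces. The method of \cite{GU} cuts the interval at the points where the tail of a weight is halved, and then sums geometric series. In a branching tree the subsets of $Q$ with at most half of its measure may cover $Q$, and this decay is lost. On trees, \eqref{main} has been studied when $p=s$, so that only one Hardy operator is present \cite{EHP,ARS}, and when $\sigma=\omega$ \cite{V96,CV}.

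Branching matters because it brings in the classical two-weight problems. Write $\langle f\rangle^\sigma_Q=\sigma(Q)^{-1}\int_Qf\,d\sigma$. For $s=\infty$ and $p>1$, inequality \eqref{main} with $r=1$ or $r=\infty$ is equivalent to the boundedness from $L^p(\sigma)$ to $L^q(\omega)$ of
\[
T_\lambda f=\sum_Q\lambda_Q\langle f\rangle_Q^\sigma\chi_Q\qquad\text{or}\qquad M_\lambda f=\sup_Q\lambda_Q\langle |f|\rangle_Q^\sigma\chi_Q,
\]
respectively. These operators control Riesz potentials and fractional maximal functions. For $1<p\le q$ their boundedness is described by testing conditions \cite{S82,S88,NTV,LSU}. For $1<q<p$, that of $T_\lambda$ is described by two Wolff potentials \cite{COV04,Ta}.

Much less is known in the other cases. For $T_\lambda$ and $0<q<1<p$, an integral criterion was found in \cite{COV06} under an oscillation restriction on $\lambda$. Without this restriction, H\"anninen and Verbitsky \cite{HV1} characterized boundedness by the existence of a suitable factorization of $\lambda$. At the end of their introduction they posed two problems:
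\begin{enumerate}
\item[(P1)] For $0<q<1\le p<\infty$, can the boundedness of $T_\lambda$ be characterized by explicit integral conditions?
\item[(P2)] For $0<q<1<p<\infty$, is their generalized Wolff condition, see \eqref{wolff}, sufficient for some $\gamma\in[q,1)$?
\end{enumerate}
For $M_\lambda$ and $q<p$, the criteria of \cite{V92,HHL} involve suprema over auxiliary families of sets, and the integral conditions of \cite{HV2} leave a gap between necessity and sufficiency.

We characterize \eqref{main} for every tree and all exponents. In particular, we solve (P1) for all $p>1$, answer (P2) in the negative, and obtain a single integral condition for $M_\lambda$ when $q<p$. Two limitations should be stated. For $p=1$ we treat \eqref{main}, which is the modified endpoint problem also considered in \cite{HV1}, but not $T_\lambda$ on $L^1(\sigma)$. Moreover, in one range of exponents with $s<\infty$ our criterion is a series whose terms are computed one at a time from the root; in all other ranges it is a closed formula.

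The main device is to integrate in the usual testing condition only over a level set determined by the point of observation. These level sets have a covering property which makes the resulting condition necessary. The selection rule used to prove it was suggested by the greedy algorithm of Mettu and Plaxton \cite{MP}, and our recursions by the online primal--dual method \cite{BN}.

The results are stated in Section~\ref{S2}. Section~\ref{S3} contains elementary lemmas and the theorems that we quote. The discretization is carried out in Section~\ref{S4}, and the proofs are completed in Section~\ref{S5}.

Unless stated otherwise, the constants implicit in $\lesssim$ and $\approx$ depend only on the exponents. We agree that $0\cdot\infty=0/0=\sup\emptyset=0$, and $t'$ is the exponent conjugate to $t$. When $q<p$ we put $\kappa=\frac{pq}{p-q}$.

\section{Main results}\label{S2}

For $R\in\T$, set
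\[
\rho_R=\Big(\sum_{Q\subseteq R}\lambda_Q^r\chi_Q\Big)^{\frac1r}\quad\text{if }r<\infty,\qquad
\rho_R=\sup_{Q\subseteq R}\lambda_Q\chi_Q\quad\text{if }r=\infty.
\]

\begin{thm}\label{T1}
Let $s=\infty$, $0<p,q<\infty$ and $0<r\le\infty$. Then \eqref{main} holds with a finite constant if and only if

{\rm(i)} either $p\le\min\{q,r\}$ and $K:=C_1<\infty$, where
\[
C_1:=\sup_R\sigma(R)^{-\frac1p}\|\rho_R\|_{L^q(\omega)},
\]

{\rm(ii)} or $r<p\le q$ and $K:=C_1+C_2<\infty$, where
\[
C_2:=\sup_R\omega(R)^{\frac1q-\frac1r}\bigg(\int_R\Big(\sum_{Q\subseteq R}\lambda_Q^r\frac{\omega(Q)}{\sigma(Q)}\chi_Q\Big)^{\frac p{p-r}}d\sigma\bigg)^{\frac{p-r}{pr}},
\]

{\rm(iii)} or $q<p<r$ and $K:=C_3<\infty$, where
\[
C_3:=\bigg(\int_X\sup_{R\ni x}\rho_R(x)^q\Big(\frac1{\sigma(R)}\int_{\{\rho_R\ge\rho_R(x)\}}\rho_R^q\,d\omega\Big)^{\frac q{p-q}}d\omega(x)\bigg)^{\frac{p-q}{pq}},
\]

{\rm(iv)} or $q<p=r$ and $K:=C_3+C_4<\infty$, where
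\[
C_4:=\bigg(\int_X\sup_{R\ni x}\Big(\frac1{\sigma(R)}\int_{\{\rho_R\le\rho_R(x)\}}\rho_R^p\,d\omega\Big)^{\frac q{p-q}}d\omega(x)\bigg)^{\frac{p-q}{pq}},
\]

{\rm(v)} or $q\le r<p$ and $K:=C_3+C_5<\infty$, where
\[
C_5:=\bigg(\int_X\bigg(\sum_Q\lambda_Q^r\chi_Q\Big(\sum_{R\supseteq Q}\lambda_R^r\frac{\omega(R)}{\sigma(R)}\Big)^{\frac r{p-r}}\bigg)^{\frac{q(p-r)}{r(p-q)}}d\omega\bigg)^{\frac{p-q}{pq}},
\]

{\rm(vi)} or $r<q<p$ and $K:=C_3+C_6<\infty$, where
\[
C_6:=\bigg(\int_X\bigg(\sum_Q\lambda_Q^r\chi_Q\Big(\sum_{R\subseteq Q}\lambda_R^r\frac{\omega(R)}{\sigma(Q)}\Big)^{\frac r{p-r}}\bigg)^{\frac{q(p-r)}{r(p-q)}}d\omega\bigg)^{\frac{p-q}{pq}}.
\]

In every case the best constant in \eqref{main} satisfies $C\approx K$.
\end{thm}

\begin{rem}
Cases (i) and (ii) are the familiar testing conditions. For $r\le q<p$ other explicit criteria are known \cite{COV04,Ta}, and $C_6<\infty$ is one of the two Wolff conditions used there. The essentially new range is $q<\min\{p,r\}$. The answer to (P1) for $p>1$ is case (v) with $r=1$. Observe that the inner sum in $C_5$ runs over the sets containing $Q$, whereas in the Wolff potential it runs over the subsets of $Q$.
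\end{rem}

To treat finite $s$, we denote the quantity $K$ of Theorem~\ref{T1} by $K(p,q,r;\sigma,\omega,\lambda)$, and we define $[x,y]\in(0,\infty]$ by
\[
\frac1{[x,y]}=\max\Big\{\frac1x-\frac1y,0\Big\}.
\]

Suppose that $q<p$, $s\le p$, $q\le r$, and that $\T$ is \emph{rooted}, meaning that each of its members lies in only finitely many others. We define numbers $J_Q\ge0$, starting from the maximal sets. When $J_R$ is known for all $R\supsetneq Q$, put for $y>0$
\[
\xi_Q(y)=\frac{y}{y+\sigma(Q)\sum_{R\supsetneq Q}J_R/\sigma(R)},\qquad
\eta_Q(y)=\frac{y}{y+\omega(Q)\sum_{R\supsetneq Q}J_R/\omega(R)}.
\]
Let $J_Q$ be the largest positive root of the scalar equation
\begin{equation}\label{rec}
y^{\frac1q-\frac1p}=\lambda_Q\frac{\omega(Q)^{1/q}}{\sigma(Q)^{1/p}}\,\xi_Q(y)^{\frac1s-\frac1p}\,\eta_Q(y)^{\frac1q-\frac1r},
\end{equation}
and let $J_Q=0$ if there is none. This makes sense because the right-hand side is bounded and continuous.

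\begin{thm}\label{T2}
Let $0<p,q,s<\infty$ and $0<r\le\infty$, and let $C$ be the best constant in \eqref{main}.

{\rm(i)} If $\max\{p,q\}<s$, then
\[
C\approx K\big([p,s],[q,s],[r,s];\sigma,\omega,\{\lambda_Q(\omega(Q)/\sigma(Q))^{1/s}\}\big).
\]

{\rm(ii)} If $r<\min\{p,q\}$, then
\[
C\approx K\big([r,q],[r,p],[r,s];\omega,\sigma,\{\lambda_Q(\omega(Q)/\sigma(Q))^{1/r}\}\big).
\]

{\rm(iii)} If $\max\{p,s\}\le\min\{q,r\}$, then
\[
C\approx C_7:=\sup_Q\lambda_Q\,\omega(Q)^{\frac1q}\sigma(Q)^{-\frac1p}.
\]

{\rm(iv)} If $p\le r<s\le q$, then
\[
C\approx C_8:=\sup_R\sigma(R)^{\frac1s-\frac1p}\omega(R)^{\frac1q-\frac1r}\bigg(\sum_{Q\subseteq R}\Big(\lambda_Q\frac{\omega(Q)^{1/r}}{\sigma(Q)^{1/s}}\Big)^{\frac{rs}{s-r}}\bigg)^{\frac{s-r}{rs}}.
\]

{\rm(v)} If $q<p$, $s\le p$, $q\le r$ and $\T$ is rooted, then
\[
C\approx C_9:=\Big(\sum_QJ_Q\Big)^{\frac{p-q}{pq}}.
\]
If $\T$ is not rooted, the same holds with the supremum of $C_9$ over its finite subfamilies.
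\end{thm}

The list is exhaustive. Indeed, outside (i) and (ii) we have $s\le\max\{p,q\}$ and $\min\{p,q\}\le r$. This gives (v) if $q<p$, and (iii) or (iv) if $p\le q$.

Next, let $\sigma,\omega$ be locally finite Borel measures on $\mathbb R^n$. For $f\ge0$ consider
\[
I_\alpha(f\sigma)(x)=\int_{\mathbb R^n}\frac{f(y)\,d\sigma(y)}{|x-y|^{n-\alpha}},\qquad
\mathcal M_\alpha(f\sigma)(x)=\sup_{Q\ni x}|Q|^{\frac\alpha n-1}\int_Qf\,d\sigma,
\]
where the supremum is over all cubes with sides parallel to the axes. For $\tau\in\{0,\frac13,\frac23\}^n$, let $\T_\tau$ consist of those cubes $2^{-k}([0,1)^n+m+(-1)^k\tau)$, $k\in\mathbb Z$, $m\in\mathbb Z^n$, on which both measures are positive. Let $K_\tau(p,q,r)$ be the quantity $K$ for $\T_\tau$ and $\lambda_Q=|Q|^{\frac\alpha n-1}\sigma(Q)$.

\begin{cor}\label{Cor}
Let $1<p<\infty$ and $0<q<\infty$, and let $\|\cdot\|$ denote the norm from $L^p(\sigma)$ to $L^q(\omega)$. On every tree,
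\[
\|T_\lambda\|\approx K(p,q,1;\sigma,\omega,\lambda),\qquad \|M_\lambda\|\approx K(p,q,\infty;\sigma,\omega,\lambda).
\]
On $\mathbb R^n$, with constants depending also on $n$ and $\alpha$,
\[
\|I_\alpha(\cdot\,\sigma)\|\approx\sum_\tau K_\tau(p,q,1)\quad(0<\alpha<n),\qquad
\|\mathcal M_\alpha(\cdot\,\sigma)\|\approx\sum_\tau K_\tau(p,q,\infty)\quad(0\le\alpha<n).
\]
\end{cor}

Finally, let $r=1$. The generalized Wolff condition of \cite{HV1} is
\begin{equation}\label{wolff}
\int_XW_\gamma^{\frac{q(p-1)}{p-q}}d\omega<\infty,\qquad
W_\gamma=\sum_Q\lambda_Q\chi_Q\Big(\frac{\omega(Q)}{\sigma(Q)}\big(\langle\rho_Q^\gamma\rangle_Q^\omega\big)^{\frac1\gamma}\Big)^{\frac1{p-1}}.
\end{equation}
It is proved there that, for $0<q<1<p$, this condition with $\gamma=1$ implies the boundedness of $T_\lambda$. No smaller $\gamma$ will do.

\begin{thm}\label{T3}
Let $0<q<1<p<\infty$. There are locally finite measures $\sigma,\omega$ on $\mathbb R$ and coefficients $\lambda_Q$ on a family of dyadic intervals such that \eqref{wolff} holds for every $\gamma\in(0,1)$, but $T_\lambda$ is not bounded from $L^p(\sigma)$ to $L^q(\omega)$.
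\end{thm}

\section{Background material and some lemmas}\label{S3}

We begin with four observations.

\emph{Finite trees.} By monotone convergence, it is enough to test \eqref{main} on finitely supported sequences. Thus $C$ is the supremum of the best constants for the finite subfamilies of $\T$. In a finite tree, the smallest member strictly containing $Q$ is denoted by $\widehat Q$, and $Q$ is called its child. If $Q$ is maximal, every quantity indexed by $\widehat Q$ is taken to be zero.

\emph{Dyadic models.} On a finite tree, $H_sa$ and $\rho_R$ are constant on each set obtained by removing from a member its children. Hence our quantities depend only on the inclusion relations and on the numbers $\sigma(Q),\omega(Q),\lambda_Q$. Conversely, suppose that positive numbers $\sigma(Q),\omega(Q)$ are assigned to a finite nested-or-disjoint family, each being at least the corresponding sum over the children of $Q$. These data can be realized by dyadic subintervals of $[0,1)$: put the children in the left half of their parent and spread the excess masses over its right half. Consequently, estimates for sequences that are known for dyadic intervals and arbitrary measures hold on every finite tree.

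\emph{Scaling.} Replacing $(p,q,r,s,\lambda)$ by $(p/t,q/t,r/t,s/t,\lambda^t)$ replaces $C$ and each $C_i$ by its $t$-th power. So we may assume that $r=1$ whenever $r<\infty$.

\emph{Homogeneity.} If $q<p$ and $0<D<\infty$, then
\begin{equation}\label{hom}
\|\lambda a\|_{q,r,\omega}^q\lesssim D+\|a\|_{p,s,\sigma}^p\ \text{ for all finitely supported }a\quad\Longrightarrow\quad C\lesssim D^{1/\kappa}.
\end{equation}
To see this, normalize $a$ so that $\|a\|_{p,s,\sigma}^p=D$.

We shall use the standard power rules in the following form.

\begin{lem}
Let $t>0$. For every sequence $c$ on a finite tree,
\begin{equation}\label{power}
\Big(\sum_Qc_Q\chi_Q\Big)^t\approx\sum_Qc_Q\Big(\sum_{R\supseteq Q}c_R\Big)^{t-1}\chi_Q.
\end{equation}
For every measure $\mu$ and measurable $\varphi\colon X\to[0,\infty]$,
\begin{equation}\label{power2}
\mu(X)^{1+t}\le(1+t)\int_X\mu(\{\varphi\ge\varphi(x)\})^t\,d\mu(x).
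\end{equation}
\end{lem}

\begin{proof}
For \eqref{power}, sum the relation $y^t-z^t\approx(y-z)y^{t-1}$, $0\le z<y$, along the chain of sets containing a given point. For \eqref{power2}, let $\psi(x)=\mu(\{\varphi\ge\varphi(x)\})$. If the set $\{\psi\le y\}$ is not empty, it is an increasing union of sets $\{\varphi\ge\varphi(x_n)\}$ with $\psi(x_n)\le y$. Thus $\mu(\{\psi\le y\})\le y$, and
\[
\int_X\psi^td\mu\ge\int_0^{\mu(X)}ty^{t-1}(\mu(X)-y)\,dy=\frac{\mu(X)^{1+t}}{1+t}.\qedhere
\]
\end{proof}

\begin{lem}\label{stop}
For every finitely supported sequence $a$ there is a sequence $h$ with $h_Q\in\{0,a_Q\}$ such that
\[
a_Q\le2\max_{R\supseteq Q}h_R\quad(Q\in\T),\qquad H_th\lesssim H_\infty a\quad(t>0).
\]
In particular, $\sum_Rh_R^p\sigma(R)\lesssim\|a\|_{p,\infty,\sigma}^p$.
\end{lem}

\begin{proof}
For each $k\in\mathbb Z$, put $h_Q=a_Q$ on the maximal sets among those with $2^k<a_Q\le2^{k+1}$. Put $h_Q=0$ elsewhere. The first estimate is clear. A point belongs to at most one selected set for each $k$, which gives the second.
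\end{proof}

We also need the following known results, in which $\mu$ is $\sigma$ or $\omega$.

\begin{thm}\label{known}
{\rm(a) (Doob)} The operator $M^\mu f=\sup_Q\langle|f|\rangle^\mu_Q\chi_Q$ has norm at most $t'$ on $L^t(\mu)$, $1<t<\infty$.

{\rm(b) \cite[Proposition 2.2]{COV04}} For $1<t<\infty$ and every sequence $c$ on a finite tree,
\[
\int_X\Big(\sum_Qc_Q\chi_Q\Big)^td\mu\approx\sum_Qc_Q\mu(Q)\Big(\frac1{\mu(Q)}\sum_{R\subseteq Q}c_R\mu(R)\Big)^{t-1}.
\]

{\rm(c) \cite[Theorem 4]{V96}} For $1<p,s<\infty$ and every sequence $a$ on a finite tree,
\[
\|a\|_{p,s,\mu}\approx\sup\Big\{\sum_Qa_Qb_Q\mu(Q):\|b\|_{p',s',\mu}\le1\Big\}.
\]

{\rm(d) \cite{LSU,Hy}} For $r=1<p\le q<\infty$ we have $\|T_\lambda\|_{L^p(\sigma)\to L^q(\omega)}\approx C_1+C_2$.

{\rm(e) \cite[Th\'eor\`eme 2]{Ma}} Let $0<q<1$ and $0<A<\infty$. Suppose that functions $f_i\ge0$ satisfy $\|\sum h_if_i\|_{L^q(\omega)}\le A\sum h_i$ for all finitely supported $h\ge0$. Then there is $g\ge0$ with $\|g\|_{L^{q/(1-q)}(\omega)}\le A$ and $\int_Xf_i/g\,d\omega\le1$ for all $i$.
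\end{thm}

For $s=\infty$ and $p>1$ we have
\begin{equation}\label{op}
C\le\|T_\lambda\|\le p'C\quad\text{if }r=1,\qquad C\le\|M_\lambda\|\le p'C\quad\text{if }r=\infty.
\end{equation}
Indeed, given $f$, take $a_Q=\langle|f|\rangle_Q^\sigma$ and use (a). Given $a$, take $f=H_\infty a$, for which $\langle f\rangle_Q^\sigma\ge a_Q$.

\section{Discretization and auxiliary results}\label{S4}

Let $C_*$ be the best constant in the inequality
\begin{equation}\label{disc}
\Big\|\sup_Rh_R\rho_R\Big\|_{L^q(\omega)}\le C_*\Big(\sum_Rh_R^p\sigma(R)\Big)^{\frac1p}
\end{equation}
for finitely supported sequences $h$. If $s=\infty$, then testing \eqref{main} with $a_Q=\max_{R\supseteq Q}h_R$ gives
\begin{equation}\label{C*C}
C_*\le C.
\end{equation}
The next lemma is the key step.

\begin{lem}\label{key}
If $0<q<p<\infty$ and $0<r\le\infty$, then $C_*\approx C_3$.
\end{lem}

\begin{proof}
Put $t=\frac q{p-q}$. Given $h$, choose disjoint measurable sets $E_R\subseteq R$ such that $\sup_Rh_R\rho_R=\sum_Rh_R\rho_R\chi_{E_R}$. By H\"older's inequality,
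\[
\int_X\sup_R(h_R\rho_R)^qd\omega\le\Big(\sum_Rh_R^p\sigma(R)\Big)^{\frac qp}\bigg(\sum_R\sigma(R)^{-t}\Big(\int_{E_R}\rho_R^q\,d\omega\Big)^{1+t}\bigg)^{1-\frac qp}.
\]
Apply \eqref{power2} with $d\mu=\rho_R^q\chi_{E_R}d\omega$ and $\varphi=\rho_R$. The $R$-th term of the last sum is then at most $1+t$ times the integral over $E_R$ of the integrand in $C_3$. As the sets $E_R$ are disjoint, $C_*\lesssim C_3$.

Conversely, let $C_*<\infty$. Then each $\rho_R$ belongs to $L^q(\omega)$, and we disregard the $\omega$-null set on which one of them is infinite. To a pair $(R_i,t_i)$, with $R_i\in\T$ and $t_i>0$ rational, we attach
\[
B_i=\{\rho_{R_i}>t_i\},\qquad h_i=\Big(\frac1{\sigma(R_i)}\int_{B_i}\rho_{R_i}^q\,d\omega\Big)^{\frac1{p-q}},\qquad\varphi_i=h_i\rho_{R_i}.
\]
With this choice,
\begin{equation}\label{balance}
h_i^p\sigma(R_i)=\int_{B_i}\varphi_i^q\,d\omega.
\end{equation}
Letting $t_i$ increase to $\rho_R(x)$ shows that the integrand in $C_3$ is at most $\sup_i(h_it_i)^q\chi_{B_i}(x)$, the supremum being over all pairs. It is therefore enough to prove
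\begin{equation}\label{goal}
\int_X\max_{1\le i\le n}(h_it_i)^q\chi_{B_i}\,d\omega\lesssim C_*^\kappa
\end{equation}
for any finite list of pairs with $h_i>0$.

Order the list so that, for $i<j$, either $R_j\subseteq R_i$ or $R_j\cap R_i=\emptyset$. Go through it in this order, and \emph{keep} $j$ if and only if $\varphi_j\ge2\varphi_i$ throughout $B_j$ for every $i<j$ that has been kept. Let $\Phi$ be the maximum of the kept functions $\varphi_i$. At each point the non-zero values of the kept functions $\varphi_i\chi_{B_i}$ increase geometrically, so
\begin{equation}\label{overlap}
\sum_{i\text{ kept}}\varphi_i^q\chi_{B_i}\le(1-2^{-q})^{-1}\Phi^q.
\end{equation}

We claim that $h_jt_j\chi_{B_j}\le2\Phi$ for every $j$. This is obvious if $j$ is kept. Otherwise there are a kept $i<j$ and a point $y\in B_j$ with $\varphi_j(y)<2\varphi_i(y)$. Then $R_j\subseteq R_i$. On $R_j$ we have $\rho_{R_i}=\psi(\rho_{R_j})$, where $\psi(z)=(c^r+z^r)^{1/r}$, or $\psi(z)=\max\{c,z\}$ if $r=\infty$, with a constant $c\ge0$. The function $\psi$ is non-decreasing and $\psi(z)/z$ is non-increasing. Hence, for every $x\in B_j$,
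\[
\varphi_i(x)\ge h_i\psi(t_j)\ge h_it_j\frac{\psi(\rho_{R_j}(y))}{\rho_{R_j}(y)}=t_j\frac{\varphi_i(y)}{\rho_{R_j}(y)}>\frac{h_jt_j}2,
\]
as claimed.

By \eqref{disc}, \eqref{balance} and \eqref{overlap},
\[
\int_X\Phi^qd\omega\le C_*^q\Big(\sum_{i\text{ kept}}h_i^p\sigma(R_i)\Big)^{\frac qp}\lesssim C_*^q\Big(\int_X\Phi^qd\omega\Big)^{\frac qp}.
\]
Since $\Phi\in L^q(\omega)$, we get $\int_X\Phi^qd\omega\lesssim C_*^\kappa$. Together with the claim, this proves \eqref{goal}.
\end{proof}

To pass from \eqref{disc} back to \eqref{main}, we use a good-$\lambda$ argument, related to the stopping constructions of \cite{LSU,Hy,Ta}.

\begin{lem}\label{good}
Let $r=1$, $s=\infty$, $p\ge1$ and $q<p$. Suppose that a measurable function $\Pot\colon X\to[0,\infty]$ satisfies
\begin{equation}\label{local}
\int_{\{\Pot\le w\}}H_1(\lambda d)\,d\omega\lesssim w^{\frac1p}\,\|d\|_{p,\infty,\sigma}\,\omega(\{H_\infty d>0\})^{1-\frac1p}
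\end{equation}
for all $w>0$ and all finitely supported sequences $d$. Then
\[
C\lesssim C_*+\Big(\int_X\Pot^{\frac q{p-q}}d\omega\Big)^{1/\kappa}.
\]
\end{lem}

\begin{proof}
Let $a$ be supported on a finite subfamily $\F$; all sets and parents below are taken in $\F$. Write $\|a\|=\|a\|_{p,\infty,\sigma}$. Replacing $a_Q$ by $\max_{R\supseteq Q}a_R$ does not change $\|a\|$, so we may assume that $a_Q\ge a_{\widehat Q}$. Put
\[
u=H_1(\lambda a),\qquad u_Q=\sum_{R\supseteq Q}\lambda_Ra_R,\qquad m=\max_{R\in\F}a_R\rho_R.
\]
As $\rho_Q\le\rho_R$ for $Q\subseteq R$, Lemma~\ref{stop} and \eqref{disc} give $\|m\|_{L^q(\omega)}\lesssim C_*\|a\|$.

For $k\in\mathbb Z$, let $\mathcal G_k$ consist of the maximal sets $G$ with $u_G>2^k$. Their union is $\Omega_k=\{u>2^k\}$. Define
\[
\mathcal C_k=\{Q:2^k<u_{\widehat Q}\le2^{k+1}\},\qquad e_k=\sum_{Q\in\mathcal C_k}(a_Q^p-a_{\widehat Q}^p)\sigma(Q).
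\]
The families $\mathcal C_k$ are disjoint, so $\sum_ke_k\le\|a\|^p$. Each $Q\in\mathcal C_k$ is strictly contained in a unique $G\in\mathcal G_k$. Set $d^k_Q=a_Q-a_G$ for such $Q$, and $d_Q^k=0$ off $\mathcal C_k$. All $R$ with $Q\subseteq R\subsetneq G$ belong to $\mathcal C_k$, and $(d_Q^k)^p\le a_Q^p-a_G^p$ because $p\ge1$. Telescoping, we obtain
\begin{equation}\label{dk}
\|d^k\|_{p,\infty,\sigma}^p\le e_k,\qquad\{H_\infty d^k>0\}\subseteq\Omega_k.
\end{equation}

Let $x\in\Omega_{k+1}$, say $x\in G'\subseteq G$ with $G'\in\mathcal G_{k+1}$ and $G\in\mathcal G_k$. Every $Q$ with $G'\subseteq Q\subsetneq G$ lies in $\mathcal C_k$. Therefore
\[
2^{k+1}<u_{\widehat G}+\sum_{G'\subseteq Q\subseteq G}\lambda_Qa_Q\le2^k+a_G\rho_G(x)+H_1(\lambda d^k)(x).
\]
So $m(x)>2^{k-1}$ or $H_1(\lambda d^k)(x)>2^{k-1}$. Chebyshev's inequality, \eqref{local} with $w=2^{k(p-q)}$, and \eqref{dk} now yield
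\[
2^{kq}\omega(\Omega_{k+1})\lesssim2^{kq}\omega(\{m>2^{k-1}\})+2^{kq}\omega(\{\Pot>2^{k(p-q)}\})+e_k^{\frac1p}\big(2^{kq}\omega(\Omega_k)\big)^{1-\frac1p}.
\]
Let $S=\sum_k2^{kq}\omega(\Omega_k)\approx\int_Xu^qd\omega$, which is finite. Summing over $k$ and using H\"older's inequality, we get
\[
S\lesssim C_*^q\|a\|^q+\int_X\Pot^{\frac q{p-q}}d\omega+\|a\|S^{1-\frac1p}.
\]
By Young's inequality, $S\lesssim C_*^\kappa+\int_X\Pot^{\frac q{p-q}}d\omega+\|a\|^p$. It remains to apply \eqref{hom}.
\end{proof}

The last two lemmas are versions of the atomic decomposition and the factorization of discrete Littlewood--Paley spaces \cite{FJ,V96,CV}. We include their short proofs.

\begin{lem}\label{atom}
If $p\le\min\{q,r\}$ and $0<s\le\infty$, then
\[
C\approx A:=\sup\big\{\sigma(R)^{-\frac1p}\|\lambda a\|_{q,r,\omega}:R\in\T,\ H_sa\le\chi_R\big\}.
\]
\end{lem}

\begin{proof}
Clearly $A\le C$. If $t\le\min\{q,r\}$ and the sequences $c^i$ have disjoint supports, then $\ell^t\subseteq\ell^r$ and the triangle inequality in $L^{q/t}(\omega)$ give
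\begin{equation}\label{tri}
\Big\|\sum_ic^i\Big\|_{q,r,\omega}^t\le\sum_i\|c^i\|_{q,r,\omega}^t.
\end{equation}
Let $a$ be a sequence on a finite tree, and let $A_Q$ be the $\ell^s$ quasi-norm of $\{a_R\}_{R\supseteq Q}$. For each $k$ and each maximal $R$ with $A_R>2^k$, let $a^{k,R}$ be the restriction of $a$ to $\{Q\subseteq R:2^k<A_Q\le2^{k+1}\}$. These pieces sum to $a$, and $H_sa^{k,R}\le2^{k+1}\chi_R$. By \eqref{tri},
\[
\|\lambda a\|_{q,r,\omega}^p\le A^p\sum_k2^{(k+1)p}\sigma(\{H_sa>2^k\})\lesssim A^p\|a\|_{p,s,\sigma}^p.\qedhere
\]
\end{proof}

\begin{lem}\label{fact}
Let $\T$ be finite and $\max\{p,q\}<s<\infty$. Then
\begin{align}
\|a\|_{p,s,\sigma}&\approx\inf\{\|h\|_{[p,s],\infty,\sigma}\|b\|_{s,s,\sigma}:a=hb\},\label{f1}\\
\|c\|_{[q,s],[r,s],\omega}&\approx\sup\{\|cb\|_{q,r,\omega}:\|b\|_{s,s,\omega}\le1\}.\label{f2}
\end{align}
\end{lem}

\begin{proof}
H\"older's inequality gives $\le$ in \eqref{f1} and $\ge$ in \eqref{f2}. For the converse in \eqref{f1}, take $A_Q$ as in the preceding proof, $h_Q=A_Q^{1-p/s}$ and $b=a/h$. Then $\|h\|_{[p,s],\infty,\sigma}=\|a\|_{p,s,\sigma}^{1-p/s}$, and $\|b\|_{s,s,\sigma}\approx\|a\|_{p,s,\sigma}^{p/s}$ by \eqref{power}.

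For \eqref{f2}, write $\bar q=[q,s]$, $\bar r=[r,s]$ and $D=H_{\bar r}c$. It is enough to find $b$ with
\[
H_sb\lesssim D^{\bar q/s},\qquad H_r(cb)\gtrsim D^{\bar q/q}.
\]
If $\bar r=\infty$, take $b=h^{\bar q/s}$, where $h$ is obtained from $c$ by Lemma~\ref{stop}. If $\bar r<\infty$, put $D_Q=(\sum_{R\supseteq Q}c_R^{\bar r})^{1/\bar r}$ and $b_Q^s=c_Q^{\bar r}D_Q^{\bar q-\bar r}$. Then $(c_Qb_Q)^r=c_Q^{\bar r}D_Q^{r\bar q/q-\bar r}$, and both estimates follow from \eqref{power}.
\end{proof}

\section{Proofs of the main results}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
Case (i) is Lemma~\ref{atom} with $s=\infty$. Case (ii) follows by scaling from \eqref{op} and Theorem~\ref{known}(d). In the other cases, Lemma~\ref{key} and \eqref{C*C} give
\[
C_3\approx C_*\le C.
\]
From now on $r=1$ or $r=\infty$.

\medskip
(iii) We have to show that $C\lesssim C_*$. Let $a$ be finitely supported and let $h$ be given by Lemma~\ref{stop}. If $r=\infty$, then $H_\infty(\lambda a)\le2\sup_Rh_R\rho_R$, and \eqref{disc} applies. If $r=1$, then
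\begin{equation}\label{sumh}
H_1(\lambda a)\le2\sum_Rh_R\rho_R.
\end{equation}
Here $q<p<1$, and we randomize in the spirit of \cite{Pi}. Let $\zeta_R$ be independent positive random variables with $\mathbb P(\zeta_R\le z)=e^{-1/z}$. Their $t$-th moment is $\Gamma(1-t)$ for $0<t<1$. For finitely many $c_R\ge0$, the variable $\max_Rc_R\zeta_R$ is distributed as $\sum_Rc_R$ times one of them. By \eqref{disc} and Jensen's inequality,
\begin{align*}
\Gamma(1-q)\int_X\Big(\sum_Rh_R\rho_R\Big)^qd\omega&=\mathbb E\int_X\max_R(\zeta_Rh_R\rho_R)^qd\omega\\
&\le C_*^q\Big(\Gamma(1-p)\sum_Rh_R^p\sigma(R)\Big)^{\frac qp}\lesssim C_*^q\|a\|_{p,\infty,\sigma}^q.
\end{align*}

\medskip
(iv) Now $q<p=r=1$. Put
\[
\Pot(x)=\sup_{R\ni x}\frac1{\sigma(R)}\int_{\{\rho_R\le\rho_R(x)\}}\rho_R\,d\omega.
\]
If $R\cap\{\Pot\le w\}$ is not empty, it is contained in an increasing union of sets $\{\rho_R\le\rho_R(x_n)\}$ with $x_n\in R$ and $\Pot(x_n)\le w$. Hence $\int_{\{\Pot\le w\}}\rho_R\,d\omega\le w\sigma(R)$. With \eqref{sumh} and Lemma~\ref{stop} this gives \eqref{local}, so $C\lesssim C_3+C_4$ by Lemma~\ref{good}.

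Conversely, let $C<\infty$. Testing \eqref{main} with $a_Q=\sum_{R\supseteq Q}h_R$ gives $\|\sum h_R\rho_R\|_{L^q(\omega)}\le C\sum h_R\sigma(R)$. By Theorem~\ref{known}(e), there is $g\ge0$ with $\|g\|_{L^{q/(1-q)}(\omega)}\le C$ and $\int_X\rho_R/g\,d\omega\le\sigma(R)$ for all $R$. The estimate $C_4\lesssim C$ will follow from
\begin{equation}\label{weak}
\omega(\{\Pot>4w\})\le10\,\omega(Z),\qquad Z=\{g>w\},\quad w>0.
\end{equation}

Let $\mathcal B$ consist of the members of $\T$ that are contained in some $P\in\T$ with $\omega(P\cap Z)>\omega(P)/2$, and let $U$ be their union. Passing to the maximal sets in finite families of such $P$, we see that $\omega(U)\le2\omega(Z)$. Define
\[
\psi=\sum_{Q\in\mathcal B}\lambda_Q\chi_Q,\qquad\rho_R'=\sum_{Q\subseteq R,\ Q\notin\mathcal B}\lambda_Q\chi_Q.
\]
If $R\notin\mathcal B$, every member of $\mathcal B$ meeting $R$ lies in $R$, so $\rho_R=\rho_R'+\psi\chi_R$. Since $\omega(Q)\le2\omega(Q\setminus Z)$ for $Q\notin\mathcal B$,
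\begin{equation}\label{rho'}
\int_X\rho_R'\,d\omega\le2\int_{X\setminus Z}\rho_R\,d\omega\le2w\sigma(R).
\end{equation}

Take $x\notin U$ with $\Pot(x)>4w$, outside the null set where some $\rho_R$ is infinite. Choose $R\ni x$ for which the expression defining $\Pot(x)$ exceeds $4w$, and $j\in\mathbb Z$ with $2^j<\rho_R(x)\le2^{j+1}$. Then $R\notin\mathcal B$ and $\rho_R'(x)=\rho_R(x)>2^j$. Using \eqref{rho'} twice, we find that
\begin{equation}\label{Rj}
2^j\omega(\{\rho_R'>2^j\})\le2w\sigma(R)\le\int_{R\cap\{\psi\le2^{j+1}\}}\psi\,d\omega.
\end{equation}
For fixed $j$, let $U_j$ be the union of the sets $\{\rho_R'>2^j\}$ over all $R$ satisfying \eqref{Rj}. These sets increase with $R$. Passing again to maximal sets in finite families, we obtain $\omega(U_j)\le2^{-j}\int_{\{\psi\le2^{j+1}\}}\psi\,d\omega$. As $\psi$ vanishes off $U$, it follows that $\sum_j\omega(U_j)\le4\omega(U)$. The set $\{\Pot>4w\}$ is covered by $U$ and the $U_j$ up to a null set, which proves \eqref{weak}.

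\medskip
(v) and (vi), \emph{sufficiency}. Here $r=1<p$. Put
\[
V_Q=\sum_{R\supseteq Q}\lambda_R\frac{\omega(R)}{\sigma(R)}\ \text{ in case (v)},\qquad
V_Q=\sum_{R\subseteq Q}\lambda_R\frac{\omega(R)}{\sigma(Q)}\ \text{ in case (vi)},
\]
and let $W=\sum_Q\lambda_QV_Q^{p'-1}\chi_Q$. By Lemma~\ref{good}, we need only verify \eqref{local} for $\Pot=W^{p-1}$.

Let $\mathcal E$ be the finite family of those $Q$ with $d_Q>0$ that meet $\{\Pot\le w\}$. The smallest member of $\mathcal E$ containing a given point also contains a point where $W\le w^{p'-1}$. Hence
\[
\sum_{Q\in\mathcal E}\lambda_QV_Q^{p'-1}\chi_Q\le w^{p'-1}\chi_{\{H_\infty d>0\}}.
\]
We use H\"older's inequality, followed by \eqref{power} in case (v) and by Theorem~\ref{known}(b) in case (vi):
\begin{align*}
\int_{\{\Pot\le w\}}H_1(\lambda d)\,d\omega&\le\sum_{Q\in\mathcal E}\lambda_Qd_Q\omega(Q)
\le\|d\|_{p,\infty,\sigma}\Big\|\sum_{Q\in\mathcal E}\lambda_Q\frac{\omega(Q)}{\sigma(Q)}\chi_Q\Big\|_{L^{p'}(\sigma)}\\
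&\lesssim\|d\|_{p,\infty,\sigma}\Big(\sum_{Q\in\mathcal E}\lambda_QV_Q^{p'-1}\omega(Q)\Big)^{\frac1{p'}}.
\end{align*}
The last two displays give \eqref{local}.

\medskip
(v), \emph{necessity}. By monotone convergence we may assume that $\T$ is finite. Starting from the maximal sets, define positive numbers $a_Q,u_Q$ by
\[
u_Q=u_{\widehat Q}+\lambda_Qa_Q,\qquad a_Q^{p-1}=a_{\widehat Q}^{p-1}+\lambda_Q\frac{\omega(Q)}{\sigma(Q)}u_Q^{q-1}.
\]
This is possible because, after substituting for $u_Q$, the right-hand side of the second equation is a positive, continuous and non-increasing function of $a_Q>0$; recall that $q\le1$. Let $u=H_1(\lambda a)$. Applying \eqref{power} with $t=p'$ and with $t=q$, we get
\[
\|a\|_{p,\infty,\sigma}^p\approx\sum_Q\lambda_Qa_Qu_Q^{q-1}\omega(Q)\approx\int_Xu^qd\omega.
\]
Thus \eqref{main} implies $\int_Xu^qd\omega\lesssim C^\kappa$.

If $x\in Q\subseteq R$, then $u_R\le u(x)$, and so $a_Q^{p-1}\ge u(x)^{q-1}V_Q$. Summing $\lambda_Qa_Q$ over $Q\ni x$ gives $u(x)\ge u(x)^{\frac{q-1}{p-1}}W(x)$. Therefore $W^{\frac{q(p-1)}{p-q}}\le u^q$, and $C_5\lesssim C$.

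\medskip
(vi), \emph{necessity}. This is due to \cite{COV04}, and we recall the argument. Let $\T$ be finite, $\psi\ge0$ and $g=(M^\omega\psi)^{1/p'}$. Then $\langle g\rangle_R^\omega\ge(\langle\psi\rangle_Q^\omega)^{1/p'}$ for $R\subseteq Q$. Theorem~\ref{known}(b), the adjoint form of \eqref{op} and Theorem~\ref{known}(a) give
\[
\int_XW\psi\,d\omega\lesssim\Big\|\sum_Q\lambda_Q\frac{\omega(Q)}{\sigma(Q)}\langle g\rangle_Q^\omega\chi_Q\Big\|_{L^{p'}(\sigma)}^{p'}\lesssim C^{p'}\|g\|_{L^{q'}(\omega)}^{p'}\lesssim C^{p'}\|\psi\|_{L^{q'/p'}(\omega)}.
\]
Since $(q'/p')'=\frac{q(p-1)}{p-q}$, we conclude that $C_6\lesssim C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Put $\theta_Q=(\omega(Q)/\sigma(Q))^{1/s}$, so that $\|\theta b\|_{s,s,\sigma}=\|b\|_{s,s,\omega}$. On a finite tree, Lemma~\ref{fact} yields
\[
C\approx\sup_{h,b}\frac{\|\lambda\theta hb\|_{q,r,\omega}}{\|h\|_{[p,s],\infty,\sigma}\|b\|_{s,s,\omega}}\approx\sup_h\frac{\|\lambda\theta h\|_{[q,s],[r,s],\omega}}{\|h\|_{[p,s],\infty,\sigma}}.
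\]
Take the supremum over finite subfamilies, and then apply Theorem~\ref{T1}.

\medskip
(ii) By scaling we may assume that all four exponents exceed $1$. By Theorem~\ref{known}(c), $C$ is equivalent to the best constant $C'$ in
\[
\big\|\{\lambda_Q\omega(Q)\sigma(Q)^{-1}b_Q\}\big\|_{p',s',\sigma}\le C'\|b\|_{q',r',\omega}.
\]
Since $\max\{q',p'\}<r'$, case (i) applies to this inequality. The result is the stated one, because $[q',r']=[r,q]$, $[p',r']=[r,p]$ and $[s',r']=[r,s]$.

\medskip
(iii) Sequences with one non-zero term show that $C_7\le C$. Let $H_sa\le\chi_R$ and $t=\max\{p,s\}$. By \eqref{tri},
\[
\|\lambda a\|_{q,r,\omega}^t\le C_7^t\sum_{Q\subseteq R}a_Q^t\sigma(Q)^{\frac tp}\le C_7^t\sigma(R)^{\frac tp-1}\int_R(H_ta)^td\sigma\le C_7^t\sigma(R)^{\frac tp}.
\]
Lemma~\ref{atom} gives $C\lesssim C_7$.

\medskip
(iv) Assume that $r=1$ and that $\T$ is finite, and put $c_Q=\lambda_Q\omega(Q)\sigma(Q)^{-1/s}$. If $a$ is supported on the subsets of $R$, then H\"older's inequality and \eqref{main} give
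\[
\sum_{Q\subseteq R}c_Qa_Q\sigma(Q)^{\frac1s}\le\omega(R)^{\frac1{q'}}\|\lambda a\|_{q,1,\omega}\le C\omega(R)^{\frac1{q'}}\sigma(R)^{\frac1p-\frac1s}\|a\|_{s,s,\sigma}.
\]
By duality in $\ell^s$, we get $C_8\le C$.

Conversely, fix $R$ and let $L=C_8\sigma(R)^{1/p-1/s}$. Then $\sum_{Q\subseteq P}c_Q^{s'}\le L^{s'}\omega(P)^{s'/q'}$ for all $P\subseteq R$. For $g\ge0$, apply this to the maximal $P\subseteq R$ with $\langle g\rangle_P^\omega>2^k$. As $s'\ge q'>1$,
\[
\sum_{Q\subseteq R}\big(c_Q\langle g\rangle_Q^\omega\big)^{s'}\lesssim L^{s'}\sum_k\big(2^{kq'}\omega(\{M^\omega g>2^k\})\big)^{\frac{s'}{q'}}\lesssim L^{s'}\|g\|_{L^{q'}(\omega)}^{s'}.
\]
If $H_sa\le\chi_R$, H\"older's inequality now gives $\int_XH_1(\lambda a)g\,d\omega\lesssim L\sigma(R)^{1/s}\|g\|_{L^{q'}(\omega)}$. Hence $\|\lambda a\|_{q,1,\omega}\lesssim C_8\sigma(R)^{1/p}$, and Lemma~\ref{atom} applies.

\medskip
(v) It is enough to consider finite trees. Indeed, a rooted tree is exhausted by finite subfamilies that contain all supersets in $\T$ of their members, and the numbers $J_Q$ are unchanged on such subfamilies. Put
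\[
J=\sum_QJ_Q>0,\qquad F_Q=\sum_{R\supseteq Q}\frac{J_R}{\sigma(R)},\qquad G_Q=\sum_{R\supseteq Q}\frac{J_R}{\omega(R)}.
\]
The functions $F=\sup_QF_Q\chi_Q$ and $G=\sup_QG_Q\chi_Q$ satisfy $\int_XF\,d\sigma=\int_XG\,d\omega=J$.

For the lower bound, let $a_Q=0$ if $J_Q=0$. Otherwise let
\[
a_Q=F_Q^{\frac1p}\Big(\frac{J_Q}{\sigma(Q)F_Q}\Big)^{\frac1s};\qquad\text{then}\qquad
\lambda_Qa_Q=G_Q^{\frac1q}\Big(\frac{J_Q}{\omega(Q)G_Q}\Big)^{\frac1r}
\]
by \eqref{rec}. From \eqref{power} we get $H_sa\approx F^{1/p}$ and $H_r(\lambda a)\approx G^{1/q}$, the latter being an equality if $r=\infty$. Thus $J^{1/q}\lesssim CJ^{1/p}$, that is, $C_9\lesssim C$.

For the upper bound, let $a$ be arbitrary. Let $B_Q$ be the $\ell^r$ quasi-norm of $\{\lambda_Ra_R\}_{R\supseteq Q}$, and define
\[
y_Q=\omega(Q)(B_Q^q-B_{\widehat Q}^q),\qquad z_Q=\sigma(Q)a_Q^s(a_Q^p+F_{\widehat Q})^{1-\frac sp}.
\]
Since $s\le p$,
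\begin{equation}\label{yz}
\sum_Qy_Q=\|\lambda a\|_{q,r,\omega}^q,\qquad\sum_Qz_Q\le\int_X\big((H_sa)^p+F\big)\,d\sigma=\|a\|_{p,s,\sigma}^p+J.
\end{equation}
Along the chain of sets containing $x$, the increments $B_Q^q-B^q_{\widehat Q}$ of those $Q$ for which $B_Q^q<G_{\widehat Q}$ add up to at most $G(x)$. So these sets contribute at most $J$ to $\sum y_Q$.

Now fix $Q$ with $B_Q^q\ge G_{\widehat Q}$ and $y_Q>0$. Then $a_Q>0$ and $z_Q>0$. Put
\[
\xi=\frac{z_Q}{\sigma(Q)(a_Q^p+F_{\widehat Q})},\qquad\eta=\frac{y_Q}{\omega(Q)B_Q^q}.
\]
The first denominator is at least $\max\{z_Q,\sigma(Q)F_{\widehat Q}\}$, and the second is at least $\max\{y_Q,\omega(Q)G_{\widehat Q}\}$. Hence $\xi\le2\xi_Q(z_Q)$ and $\eta\le2\eta_Q(y_Q)$. If $q\le r<\infty$, then $\eta\le1-(B_{\widehat Q}/B_Q)^r=(\lambda_Qa_Q/B_Q)^r$. If $r=\infty$, then $\lambda_Qa_Q=B_Q$. In both cases,
\[
\Big(\frac{y_Q}{\omega(Q)}\Big)^{\frac1q}\eta^{\frac1r-\frac1q}=B_Q\eta^{\frac1r}\le\lambda_Qa_Q=\lambda_Q\Big(\frac{z_Q}{\sigma(Q)}\Big)^{\frac1p}\xi^{\frac1s-\frac1p}.
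\]
With $L=2^{\frac1s-\frac1p+\frac1q-\frac1r}\ge1$, this implies
\[
y_Q^{\frac1q}z_Q^{-\frac1p}\le L\lambda_Q\frac{\omega(Q)^{1/q}}{\sigma(Q)^{1/p}}\,\xi_Q(z_Q)^{\frac1s-\frac1p}\,\eta_Q(y_Q)^{\frac1q-\frac1r}.
\]
Suppose that $y_Q\ge L^pz_Q$. As $\xi_Q$ is non-decreasing, the left-hand side of \eqref{rec} at $y=y_Q$ is then at most its right-hand side. So \eqref{rec} has a root in $[y_Q,\infty)$, and $y_Q\le J_Q$. In any case, therefore, $y_Q\le L^pz_Q+J_Q$.

Summing and using \eqref{yz}, we obtain
\[
\|\lambda a\|_{q,r,\omega}^q\le(2+L^p)J+L^p\|a\|_{p,s,\sigma}^p.
\]
By \eqref{hom}, $C\lesssim C_9$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The first assertion follows from \eqref{op} and Theorem~\ref{T1}. By the one-third trick, every cube is contained in a cube of comparable size from one of the $3^n$ shifted lattices. Hence the sum of $|Q|^{\alpha/n-1}\chi_Q(x)\chi_Q(y)$ over the cubes of all these lattices is comparable to $|x-y|^{\alpha-n}$. Cubes of measure zero for $\sigma$ or $\omega$ make no contribution $\omega$-almost everywhere. Thus, for $f\ge0$, $I_\alpha(f\sigma)$ is comparable $\omega$-almost everywhere to the sum over $\tau$ of the functions $T_\lambda f$ formed on $\T_\tau$. Likewise, $\mathcal M_\alpha(f\sigma)$ is comparable to the sum of the functions $M_\lambda f$. The second assertion follows.
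\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix integers $M,N\ge1$ and put $\varepsilon=2^{-M-1}$. Let $\omega$ be Lebesgue measure on $[0,1)$. For $0\le n<N$, say that a dyadic interval $P\subseteq[0,1)$ is of generation $n$ if $|P|=2^{-nM}$. For $0\le j<M$, let $P_j$ be the leftmost subinterval of $P$ of length $2^{-j}|P|$. On the tree of all these intervals $P_j$, set
\[
\lambda_{P_j}=\varepsilon^n2^j,\qquad\sigma(P_j)=\varepsilon^{np}(|P|+|P_j|),\qquad a_{P_j}=\varepsilon^{-n}.
\]
An interval $P'$ of generation $n+1$ has $\sigma(P')\le\varepsilon^{np}|P'|$. So each $\sigma(P_j)$ is at least the sum over its children, and the data have a dyadic model as in Section~\ref{S3}.

Each generation contributes at most $2$ to $\sum_Q(a_Q^p-a_{\widehat Q}^p)\sigma(Q)$, so $\|a\|_{p,\infty,\sigma}^p\le2N$. The function $u=H_1(\lambda a)$ is a sum of $N$ independent copies of $\sum_{j<M}2^j\chi_{[0,2^{-j})}$, which is bounded and has mean $M$. By the law of large numbers, we can choose $N=N(M)$ so that $\|u\|_{L^q(\omega)}\ge MN/2$. Then
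\begin{equation}\label{low}
\|T_\lambda\|\gtrsim MN^{1/p'}.
\end{equation}

Let $0<\gamma<1$; constants may now depend on $\gamma$. The generations after the $n$-th contribute at most $2^M\sum_{m>n}\varepsilon^m\le\varepsilon^n$ to $\rho_{P_j}$. Consequently,
\[
\langle\rho_{P_j}^\gamma\rangle_{P_j}^\omega\le\varepsilon^{n\gamma}\Big(1+\sum_{i\ge j}2^{i\gamma}2^{j-i}\Big)\lesssim(\varepsilon^n2^j)^\gamma.
\]
Since $\omega(P_j)/\sigma(P_j)\le2^{-j}\varepsilon^{-np}$, it follows that $W_\gamma\lesssim u$. The exponent $\frac{q(p-1)}{p-q}=\kappa/p'$ is smaller than $1$, so Jensen's inequality gives
\begin{equation}\label{up}
\Big(\int W_\gamma^{\kappa/p'}d\omega\Big)^{1/\kappa}\lesssim\Big(\int u\,d\omega\Big)^{1/p'}=(MN)^{1/p'}.
\end{equation}

The left-hand sides of \eqref{low} and \eqref{up} are homogeneous of degree one in $\lambda$. After we multiply $\lambda$ by $M^{-\frac1{2p}}(MN)^{-\frac1{p'}}$, the first is $\gtrsim M^{\frac1{2p}}$ and the second is $\lesssim M^{-\frac1{2p}}$. For $k\ge1$, place the dyadic model with $M=2^k$ in $[k,k+1)$. On the union of these models the integral in \eqref{wolff} is dominated by a convergent geometric series for every $\gamma\in(0,1)$, while $T_\lambda$ is unbounded.
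\end{proof}

\end{document}
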